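\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\textbf{Local universality for the real, complex and real quaternion\\[4pt] spherical ensembles with two moments}}
\end{center}
\begin{center}
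Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{18pt}

\begin{abstract}
Let $\bA$ and $\bB$ be independent $N\times N$ matrices with iid real, complex or real quaternion entries, having the mean and covariance of a standard Gaussian. We prove that, at every point of the Riemann sphere, the rescaled eigenvalues of $\bA^{-1}\bB$ converge in distribution to the same point process as in the Gaussian case. No moment beyond the second, and no density, is assumed. For quaternion entries the limit on the real axis is the Pfaffian process found by Mays for the Gaussian ensemble, and off the axis it is the complex Ginibre process. The proof follows the kernel of the pencil $\bB-\lambda\bA$ as its rows are added one at a time.
\end{abstract}

\section{Introduction and main results}

A spherical ensemble consists of matrices $\bA^{-1}\bB$, where $\bA$ and $\bB$ are independent and have iid entries. For Gaussian entries the eigenvalue correlations are known for all three Dyson indices: see Krishnapur \cite{Kris} for $\beta=2$, Forrester and Mays \cite{FM} for $\beta=1$, and Mays \cite{Mays} for $\beta=4$. Their scaled limits agree with the bulk limits of the Ginibre ensembles. The quaternion calculation has since been extended to induced Gaussian ensembles \cite{MP,BF}.

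For general real or complex entries of finite variance, the spherical law \cite{Bord} gives the global eigenvalue density. It was suggested in \cite{Mays} that the local statistics should be universal too. Chafa\"i, Garc\'ia-Zelada and Xu \cite{CGX} proved convergence in distribution of the local point process for complex entries which have a bounded density, finite moments of all orders, and four moments matching the Gaussian. They note that their comparison also applies to real entries, and they raise the questions of matching only two moments and of quaternion entries. Vianna \cite{Via} reduced the matching to two moments at the points $0$ and $\infty$, again for complex entries with a bounded density and all moments finite. For a single real or complex iid matrix, bulk universality under higher moment assumptions is proved in \cite{TV15,MO,Osm,DY}.

In this paper we treat every point of the sphere, for $\beta=1,2,4$, using only two moments.

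We first fix notation. Let $\F$ be the reals, the complex numbers or the real quaternions, according as $\beta=1,2,4$. A real quaternion with components $a_0,\dots,a_3$ is identified with the matrix
\begin{align*}
\begin{bmatrix} a_0+ia_1& a_2+ia_3\\ -a_2+ia_3& a_0-ia_1\end{bmatrix}.
\end{align*}
Put $d=2$ for $\beta=4$, and $d=1$ otherwise. An $N\times N$ matrix over $\F$ is then a complex matrix of size $n=dN$, made of $d\times d$ blocks.

\begin{definition}\label{d:ens}
A random element of $\F$ is \textit{standard} if its $\beta$ real components have mean zero and covariance matrix $\beta^{-1}1_\beta$. Throughout, $\bA$ and $\bB$ are independent $N\times N$ matrices over $\F$, each with iid standard entries. The two entry laws may differ, but do not depend on $N$.
\end{definition}

To magnify the spectrum at $z\in\C$, set
\begin{align}\label{e:XY}
\bX=\frac{\bB-z\bA}{\sqrt{1+|z|^2}},\qquad \bY=\frac{\bA+\bar z\bB}{\sqrt{1+|z|^2}},
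\end{align}
and for $z=\infty$ set $\bX=\bA$, $\bY=\bB$. Let $\Xi_N^z$ be the point process of zeros, with multiplicity, of $\det(\bX-\zeta\bY/\sqrt n)$. We take it to be empty if the determinant vanishes identically, an event whose probability will be seen to tend to zero. In terms of the eigenvalues $\lambda_j$ of $\bA^{-1}\bB$ its points are
\begin{align*}
\zeta_j=\sqrt n\,\frac{\lambda_j-z}{1+\bar z\lambda_j}\quad(z\in\C),\qquad \zeta_j=\frac{\sqrt n}{\lambda_j}\quad(z=\infty).
\end{align*}
So we rotate the sphere to bring $z$ to the origin, and then dilate. Point processes carry the vague topology.

Denote by $\Gin_\beta$ the limit in distribution of $\Xi_N^0$ for Gaussian entries. Our proof includes the existence of this limit; its correlation functions are quoted from the literature. The process $\Gin_2$ is determinantal with kernel $\pi^{-1}e^{\zeta\bar\eta-|\zeta|^2/2-|\eta|^2/2}$ \cite{Kris,CGX}, and $\Gin_1$ is the bulk process of the real Ginibre ensemble on the real axis \cite{FM}. The process $\Gin_4$ is symmetric under conjugation. By \cite[Section 6.2]{Mays}, its points in the upper half plane have the correlation functions of \cite{Kanz}, which in our normalization are
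\begin{align*}
\rho_{(\ell)}(\zeta_1,\dots,\zeta_\ell)&=\prod_{j=1}^\ell(\bar\zeta_j-\zeta_j)e^{-|\zeta_j|^2}\;
\mathrm{Pf}\begin{bmatrix}\kappa(\zeta_j,\zeta_l)&\kappa(\zeta_j,\bar\zeta_l)\\ \kappa(\bar\zeta_j,\zeta_l)&\kappa(\bar\zeta_j,\bar\zeta_l)\end{bmatrix}_{j,l=1,\dots,\ell},\\
\kappa(\zeta,\eta)&=\frac{e^{(\zeta^2+\eta^2)/2}}{\sqrt{2\pi}}\;\mathrm{erf}\Big(\frac{\zeta-\eta}{\sqrt2}\Big).
\end{align*}

\begin{theorem}\label{t:main}
Let $\beta\in\{1,2,4\}$ and let $\bA,\bB$ be as in Definition \ref{d:ens}. For every $z\in\C\cup\{\infty\}$, as $N\to\infty$,
\begin{align*}
\Xi_N^z\longrightarrow\begin{cases}\Gin_\beta,& z\in\R\cup\{\infty\},\\ \Gin_2,&\text{otherwise},\end{cases}
\end{align*}
in distribution. The convergence holds jointly, with independent limits, at any finite set of points, provided that for $\beta=1,4$ no two of them are complex conjugates.
\end{theorem}

The theorem covers, for example, matrices of independent signs, and entries with no finite moment of order greater than two. The choice $z=\infty$ shows that $\sqrt n/\max_j|\lambda_j|$ converges in distribution to the smallest modulus of a point of $\Gin_\beta$. This answers the spectral radius questions of \cite{CGX} for iid entries in all three symmetry classes.

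The proof sets aside $k$ rows of the pencil, where $k$ is large but fixed. The eigenvalues are determined by the action of these rows on the kernel of the others, and this action is nearly Gaussian by the central limit theorem. Tao and Vu \cite{TV10} used this idea for the smallest singular value. Here the kernel depends on $\zeta$, so we are led to determinants of matrix-valued Gaussian analytic functions, as in \cite{Kris}. The main task is to describe that dependence.

Section \ref{s:rows} collects estimates on rows and kernels. In Section \ref{s:graph} we write the kernel as the graph of a power series in $\zeta$, and follow the norm of the series as rows are added. With only two moments, the direct estimate gives an error $o(1)/m$ when $m$ rows remain, and these errors cannot be summed. We obtain summable errors by adjusting the inner product each time $m$ halves. Each adjustment is one step of Tyler's iteration for radial isotropic position \cite{Tyler,Forster}. Section \ref{s:gauss} treats the resulting Gaussian determinants, and Section \ref{s:limit} completes the proof.

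\section{Rows and kernels}\label{s:rows}

A \textit{row} means a block row, of size $d\times n$, and indices $j$ and index sets $I,J$ refer to blocks. The dagger is the conjugate transpose. We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and put
$\|T\|_\Delta=\sum_j\|T_{jj}\|_1\le\|T\|_1$.

Positive constants $C,c$ depend only on the entry laws and on a radius $R\ge2$ used from Section \ref{s:graph} onwards. The integer $k$ is large, and $N$ is large given $k$. The letter $\eps$ denotes a deterministic quantity with
\begin{align*}
\lim_{k\to\infty}\limsup_{N\to\infty}\eps=0,
\end{align*}
while $o(1)$ refers to $N\to\infty$ with $k$ fixed. All of these may change from line to line.

In this section $\bX=\alpha_1\bA+\alpha_2\bB$ and $\tilde\bX=\tilde\alpha_1\bA+\tilde\alpha_2\bB$, where $\alpha,\tilde\alpha$ are unit vectors in $\C^2$ which may depend on $N$. With $\rho=\tilde\alpha^\dagger\alpha$, corresponding rows $x,\tilde x$ satisfy
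\begin{align}\label{e:cov}
\E\,\tilde x^\dagger x=\rho\,1_n,\qquad \E\,xT\tilde x^\dagger=\rho\,d^{-1}(\Tr T)\,1_d .
\end{align}
For the pair (\ref{e:XY}) we have $\rho=0$.

\begin{lemma}\label{l:row}
The following hold uniformly in $N,\alpha,\tilde\alpha$ and the deterministic matrix $T$.
\begin{itemize}
\item[(a)] The variables $\|xT\|_2^2$ with $\|T\|_2\le1$ are uniformly integrable.
\item[(b)] There is a function $\psi$, with $\psi(s)\to0$ as $s\to\infty$, such that for $s\ge1$
\[\E\|xT\tilde x^\dagger-\rho\,d^{-1}\Tr T\|\le\psi(s)\|T\|_\Delta+Cs\|T\|_2.\]
\item[(c)] There is $c_0\in(0,1/4)$ such that $\P(xTx^\dagger\not\ge3c_0\Tr T)\le Ce^{-c\Tr T}$ for $0\le T\le1$. Likewise $\P(\|T^{1/2}\bX w\|^2\le c\Tr T)\le Ce^{-c\Tr T}$ for each unit vector $w$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), split each entry into a bounded centred part and a centred part of small variance. The first contribution to $\|xT\|_2$ is bounded in $L^4$, and the second is small in $L^2$.

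For (b), the off-diagonal blocks of $T$ contribute at most $C\|T\|_2$ in $L^2$. In the diagonal terms, truncate the entries at norm $\sqrt s$ and centre. The bounded parts contribute at most $Cs\|T\|_2$ in $L^2$, and the rest at most $\psi(s)\|T\|_\Delta$ in $L^1$.

For (c), let $t=\Tr T$, and let $\xi$ be $\bX w$, or $x^\dagger w$ with $w$ a unit vector in $\C^d$. Its blocks are independent, with covariance $1_d/d$ and uniformly integrable squares. Let $\eta$ be the difference of two independent copies of $\xi$. Obtain $\eta^0$ by replacing the blocks of norm greater than $K$ by zero, with the constant $K$ so large that the covariance remains at least $1_d/d$. For a suitable Gaussian vector $g$,
\begin{align*}
\E e^{-\eta^\dagger T\eta}=\E_g\prod_j\E_\eta\cos\mathrm{Re}(g_j^\dagger\eta_j)\le\E e^{-\eta^{0\dagger}T\eta^0},
\end{align*}
since each factor is nonnegative and can only increase under the truncation. Talagrand's inequality \cite{Led} says that a convex $1$-Lipschitz function of independent vectors of norm at most $K$ deviates from its median by more than $s$ with probability at most $4e^{-s^2/16K^2}$. Applied to $\|T^{1/2}\eta^0\|$, it bounds the right side by $Ce^{-ct}$. Markov's inequality and
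$\P(\|T^{1/2}\xi\|\le s)^2\le\P(\|T^{1/2}\eta\|\le2s)$
give the claim for fixed $w$. To treat all unit $w\in\C^d$ at once, note that $\|xT^{1/2}\|^2\le te^{c't}$ outside an event of probability $e^{-c't}$, and use a net of mesh $ce^{-c't/2}$ with $c'$ small.
\end{proof}

We next show that kernel vectors have little mass on small sets. The net in the proof is built by random rounding, as in \cite{Liv}.

\begin{lemma}\label{l:deloc}
With probability $1-o(1)$ the following holds for all sets $I,J$. If $(\bX v)_i=0$ for every $i\notin I$, then
\begin{align}\label{e:deloc}
\|v_J\|^2\le C\Big(\frac{|I|+|J|}{N}\Big)^{1/4}\|v\|^2 .
\end{align}
\end{lemma}

\begin{proof}
We first count small singular values. For integers $\eta\in[N^{1/2},N]$ let $s(\eta)=\Tr\eta(\bX^\dagger\bX+\eta)^{-1}$. Let $T_i$ be the matrix under this trace when the row $x_i$ is deleted, so that $0\le\Tr T_i-s\le d$. By the bounded differences inequality, $|s-\E s|\le N^{3/5}$ outside an event of probability $2e^{-cN^{1/5}}$. The Schur complement formula gives
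\begin{align*}
s=\sum_{i=1}^N\Tr\eta(\eta+x_iT_ix_i^\dagger)^{-1}.
\end{align*}
Jensen's inequality now yields $\E s\ge N\eta/(\eta+\E s+1)$, and hence $\E s\ge c\sqrt{N\eta}$. Lemma \ref{l:row}(c) then yields $\E s\le CN\eta/\E s+o(1)$. So, with probability $1-o(1)$, $s(\eta)$ is comparable to $\sqrt{N\eta}$ for all these $\eta$. The number of eigenvalues of $\bX^\dagger\bX$ not exceeding $K\eta$ is at least $s(\eta)-2s(K\eta)/K$. For a large constant integer $K$, and $K\eta\le N$, this is at least $c\sqrt{N\eta}$. We may also assume $\|\bX\|_2\le CN$, by the law of large numbers.

By enlarging $I$ and $J$, it suffices to prove $\|v_J\|^2\le C(M/N)^{1/2}\|v\|^2$ when $|I|=|J|=M\in[N^{1/2},c'N]$, with $c'$ small. Put $r=\lceil\sqrt{MN}\rceil$. By the count above, $\bX$ has $2r$ singular values below $Cr/\sqrt N$. Among the orthogonal projections of rank $r$ whose range vanishes on $I$, let $Q$ minimize $\|Q\bX_{J^c}\|$, where the subscript selects columns. Choose $Q$ as a function of $\bX_{J^c}$ alone. Since $dM\le r$, we have $\|Q\bX_{J^c}\|\le Cr/\sqrt N$.

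Consider the lattice of mesh $\gamma=c''\sqrt r/N$ in $\C^{dM}$. It has at most $(CN/M)^{2dM}$ points $w'$ with $1/2\le\|w'\|\le2$. By Lemma \ref{l:row}(c), all of them satisfy $\|Q\bX_Jw'\|\ge c\sqrt r$, for all $I,J$, outside an event of probability $\exp(CM\log(eN/M)-cr)$. For $c'$ small, the sum of these probabilities over $M$ is $o(1)$.

Given a unit vector $w$, round its real coordinates to the lattice independently and without bias. Then $\|w-w'\|\le1/2$, and the mean of $\|\bX_J(w-w')\|^2$ is at most $\gamma^2\|\bX\|_2^2$. With $c''$ small, it follows that $\|Q\bX_Jw\|\ge c\sqrt r\|w\|$ for all $w$. Finally $Q\bX v=0$, so $c\sqrt r\|v_J\|\le Cr\|v\|/\sqrt N$.
\end{proof}

\subsection{Ordering the rows}

Call a row index \textit{light} if all entries of $\bA$ and $\bB$ in that row have norm at most $\sqrt N$. This has probability $1-o(1)$. Mark each light row independently with probability $1/2$, and move the marked rows to the end. The eigenvalues are unchanged, and with probability $1-o(1)$ at least $N/3$ rows are marked.

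Given the marks, the rows are independent. Both the marked and the unmarked law have a density, with respect to the original law of a row, which is at most $2$ and tends to $1$ in probability. The statements about rows in Lemma \ref{l:row} therefore remain valid. From now on we condition on the marks. For marked rows we have a quantitative form of Lemma \ref{l:row}(a).

\begin{lemma}\label{l:ui}
Let $L$ be a subspace whose vectors satisfy (\ref{e:deloc}) with $|I|=M'$. Let $x$ be a marked row, let $T$ have range in $L$, and let $0\le h\le1$ be any random variable. Then
\begin{align*}
\E\|xT\|_2^2\,h\le C\big((\E h)^{1/6}+(M'/N)^{1/4}\big)\|T\|_2^2 .
\end{align*}
\end{lemma}

\begin{proof}
It suffices to take for $T$ a unit vector $v$. The blocks of $x$ are iid, with mean $O(N^{-1/2})$ and fourth moment $O(N)$. For $s\ge1$ let $J=\{j:\|v_j\|^2>s/N\}$, so that $|J|\le N/s$. Then $\E\|xv_J\|^2\le C(s^{-1}+M'/N)^{1/4}$ and $\E\|xv_{J^c}\|^4\le Cs$. Apply Cauchy--Schwarz to the second part and take $s=(\E h)^{-2/3}$.
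\end{proof}

\subsection{Adding a row}

Let $K_m$ be the kernel of the first $N-m$ rows of $\bX$. We call $m$ the \textit{level}; it decreases as rows are added. Let $x$ be the next row, and write $\E_m,\P_m$ for averages over that row given the earlier ones.

We shall use inner products $v^\dagger\Sigma w$ on $\C^n$, with $\|\Sigma-1\|\le\eps$, determined by the earlier rows. Norms, orthogonal projections and the adjoint $*$ refer to the inner product in use; thus $x^*=\Sigma^{-1}x^\dagger$. Suppose that $m\ge k$ and $\dim K_m=dm$, and let $\Pi$ project onto $K_m$. Define
\begin{align}\label{e:defs}
q=\frac{x\Pi x^*}{m},\quad \omega=\max(q,c_0)^{-1},\quad u=\frac{\Pi x^*\omega}{m},\quad P=ux\Pi,\quad S=\E_m\,x^*\omega x .
\end{align}
Here $\omega$ is defined by functional calculus, and is a bounded Lipschitz function of $q$. We always have $\|u\|\le Cm^{-1/2}$, $0\le P\le1$, $P=\Pi x^*u^*$ and $\E_mP=\Pi S\Pi/m$. If $q\ge c_0$, then $xu=1$, $u^*u=\omega/m$, and $\Pi-P$ is the projection onto $K_{m-1}$, which has dimension $d(m-1)$. Lemma \ref{l:row}, with $s=m^{1/4}$, gives
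\begin{align}\label{e:basic}
\P_m(q\not\ge2c_0)\le Ce^{-cm},\qquad \E_m\|q-1\|\le\eps,\qquad\|S-1\|\le\eps .
\end{align}

As a first application, kernels at different points of the sphere become orthogonal.

\begin{lemma}\label{l:orth}
Suppose that $\limsup_N|\rho|<1$. Let $\Pi_m,\tilde\Pi_m$ be the Euclidean projections onto the kernels at level $m$ for $\bX,\tilde\bX$. For each fixed $m$, $O_m=\Tr\Pi_m\tilde\Pi_m$ tends to zero in probability.
\end{lemma}

\begin{proof}
Stop the process, and replace $O$ by zero, as soon as $q\ge c_0$ or $\tilde q\ge c_0$ fails. This happens above level $k$ with probability at most $Ce^{-ck}$. Until then,
\begin{align*}
O_{m-1}=O_m-\Tr P\tilde\Pi-\Tr\Pi\tilde P+\Tr P\tilde P .
\end{align*}
By (\ref{e:basic}) and Lemma \ref{l:row}(a), each subtracted term has conditional mean at least $(1-\eps)O_m/m$ on the event of not stopping.

Put $T=\Pi\tilde\Pi$. Then $\Tr T=\|T\|_2^2=O_m\le dm$ and $\|T\|_1\le\sqrt{dmO_m}$. By Lemma \ref{l:row}(b),
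\begin{align*}
\frac{m\Tr P\tilde P}{O_m}=\frac{\|\omega^{1/2}xT\tilde x^\dagger\tilde\omega^{1/2}\|_2^2}{mO_m}\le|\rho|^2+\eps
\end{align*}
with conditional probability at least $1-\eps$. The left side is at most $C\|xT\|_2^2/O_m$, which is uniformly integrable. Hence $\E_mO_{m-1}\le(1-\gamma/m)O_m$ for some $\gamma>1$, once $k$ is large. The stopped value of $O_k$ thus has mean $O(N^{1-\gamma})$. Since $O_m\le O_k$ for $m\le k$, and $k$ is arbitrarily large, the lemma follows.
\end{proof}

\section{The kernel as a graph}\label{s:graph}

Let $\bX,\bY$ be two unit combinations of $\bA,\bB$ with $\rho=0$, possibly depending on $N$. Let $K_m(\zeta)$ be the kernel of the first $N-m$ rows of $\bX-\zeta\bY/\sqrt n$, so that $K_m(0)=K_m$.

For matrix power series $F=\sum_{r\ge1}F_r\zeta^r$ without constant term, set
\begin{align*}
\ip FG=\sum_{r\ge1}r^2R^{2r}\Tr F_r^*G_r,\qquad \tn F^2=\ip FF .
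\end{align*}
Cauchy--Schwarz gives $\sum_rR^r\|F_r\|_2\le2\tn F$, and Young's convolution inequality then gives $\tn{FG}\le4\tn F\,\tn G$.

\begin{proposition}\label{p:graph}
Use the Euclidean inner product, and let $\Pi$ project onto $K_k$. With probability at least $1-\eps$, we have $\dim K_k=dk$ and there is a series $F=(1-\Pi)F\Pi$ such that $K_k(\zeta)$ is the range of $\Pi+F(\zeta)$ for all $|\zeta|\le R$, and
\begin{align}\label{e:three}
\big|\|F_1\|_2-1\big|\le\eps,\qquad \tn{F-\zeta F_1}\le\eps,\qquad\|F_1\|\le\eps .
\end{align}
\end{proposition}

The rest of this section proves the proposition.

\subsection{The recursion}

At level $N$ take $\Pi=1$ and $F=0$. Suppose that $K_m(\zeta)$ is the range of $\Pi+F(\zeta)$, where $F=(1-\Pi)F\Pi$ and $\tn F^2\le2R^2$. With $x,y$ the next rows of $\bX,\bY$, put
\begin{align*}
f=-\frac{\zeta\,y(\Pi+F)}{\sqrt n},\qquad p=xF+f,\qquad Z=\tn{xF}+\tn{Fx^*}+\tn f .
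\end{align*}
Then $(x-\zeta y/\sqrt n)(\Pi+F)=x\Pi+p$. We have $\E_m\tn f^2\le Cm/N$, and $Z^2$ is conditionally uniformly integrable by Lemma \ref{l:row}(a).

Call the row \textit{good} if $q\ge c_0$ and $Z\le c_1\sqrt m$, where $c_1$ is so small that this forces $\tn{pu}\le1/8$. For a good row, $1+pu$ is inverted by its Neumann series. Put $\Pi'=\Pi-P$ and $g=(1+pu)^{-1}p\Pi'$. Since $(x\Pi+p)(\Pi'-ug)=0$, the space $K_{m-1}(\zeta)$ is the range of $\Pi'+F'(\zeta)$, where
\begin{align}\label{e:rec}
F'=(F\Pi'-Fug)-ug .
\end{align}
The bracket has range in $K_m^\perp$, and $ug$ has range in $K_m\cap K_{m-1}^\perp$. Thus $F'=(1-\Pi')F'\Pi'$.

Let $h=\min(1,Z/\sqrt m)$ for a good row, and $h=1$ otherwise. Then $\E_mh\le Cm^{-1/2}$. For any fixed operator $\Lambda$, put $G=\Lambda F$ and $G'=G\Pi'-Gug$. Expand the square, using
\begin{align*}
\tn{g-p\Pi'}\le\frac{CZ^2}{\sqrt m},\qquad \tn{Gu}\le\frac{C\tn{Gx^*}}m,\qquad\tn{GP}\le\frac{C\tn{Gx^*}}{\sqrt m}.
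\end{align*}
The result is
\begin{align}\label{e:G}
m\big(\tn{G'}^2-\tn G^2\big)={}&-\ip G{Gx^*\omega x}-2\,\mathrm{Re}\ip G{Gx^*\omega p}\nonumber\\
&+O\big((\tn{Gx^*}^2+\tn G^2Z^2)h\big).
\end{align}
Taking $\Lambda=1$ and adding $m\tn{ug}^2=\tn{\omega^{1/2}g}^2$, we find
\begin{align}\label{e:F}
m\big(\tn{F'}^2-\tn F^2\big)={}&\tn{\omega^{1/2}p}^2-\ip F{Fx^*\omega x}-2\,\mathrm{Re}\ip F{Fx^*\omega p}\nonumber\\
&-\tn{\omega^{1/2}pP}^2+O(Z^2h).
\end{align}
The first coefficient $W=F_1$ has its own recursion, $W'=W\Pi'-up_1\Pi'$ with $p_1=xW-y\Pi/\sqrt n$. Hence
\begin{align}\label{e:W}
m\big(\|W'\|_2^2-\|W\|_2^2\big)=\|\omega^{1/2}p_1\|_2^2-\|Wx^*\omega^{1/2}\|_2^2-\|\omega^{1/2}p_1P\|_2^2+O(Z^2h).
\end{align}
For a row which is not good, (\ref{e:G})--(\ref{e:W}) hold with zero on the left, because then $h=1$.

\subsection{Adapted inner products}

If $S$ were the identity and $f$ were zero, the first three terms on the right of (\ref{e:F}) would cancel in the mean. We now choose the inner product so as to bring $S$ very close to the identity on the vectors that matter.

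Let $M_*$ be the largest number of the form $2^jk$ not exceeding $N/k$. Above level $M_*$ we use the Euclidean inner product. For $M=M_*,M_*/2,\dots,2k$, the levels $M/2<m\le M$ form a \textit{window}, to which we attach
\begin{align*}
\varrho=\varrho_M=\frac1M+\frac MN,\qquad M'=\lceil\sqrt{MN}\rceil,\qquad L=K_{M'} .
\end{align*}
The values of $\varrho$ in adjacent windows differ by a factor of at most $2$, and $\sum_M\varrho_M^c\le Ck^{-c}$.

On reaching level $M$, let $\bar q,\bar\omega,\bar S$ be the quantities (\ref{e:defs}) for the old inner product $(\cdot,\cdot)$; the first two are functions of a row. Let $\Pi_L$ project onto $L$. For the whole window we use the new inner product
\begin{align*}
\big(v,\,[1+\Pi_L(\bar S-1)\Pi_L]w\big),\qquad\text{and we put}\quad\delta_M=\|\Pi_L(\bar S-1)\Pi_L\| .
\end{align*}
For $v,w\in L$ the new inner product equals $\E_M(xv)^\dagger\bar\omega\,xw$. All rows added in the windows have the marked law. Therefore, in the new inner product and for $M/2\le m\le M$,
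\begin{align}\label{e:theta}
\|\Pi_L(S-1)\Pi_L\|\le\theta_m:=\sup_{v\in L,\ \|v\|=1}\E_m\|xv\|^2\|\omega-\bar\omega\| .
\end{align}
The next window has a smaller space $L$, so $\delta_{M/2}\le\theta_{M/2}$, where $\theta_{M/2}$ is computed before the next change.

The change replaces $\Pi$ by another projection $\hat\Pi$ onto the same space, with $\|\hat\Pi-\Pi\|\le C\delta_M$. As $\Pi F=0$, we have $\tn{\hat\Pi F}\le C\delta_M$. The spaces $K_M(\zeta)$ are now described by
\begin{align}\label{e:jump}
\hat F=(1-\hat\Pi)F(1+\hat\Pi F)^{-1}\hat\Pi,\qquad\tn{\hat F-F}\le C\delta_M .
\end{align}

We stop the construction as soon as one of the following happens:
\begin{itemize}
\item[(i)] fewer than $N/3$ rows are marked, or the current $K_m$ violates (\ref{e:deloc}) with $|I|=m$;
\item[(ii)] the sum of the $\delta_M$, including the one about to be used, exceeds $1/\log k$;
\item[(iii)] the row being added is not good;
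\item[(iv)] $\tn F^2>2R^2$.
\end{itemize}
Any quantity belonging to a stage which is not reached is set equal to zero. Rule (ii) ensures that $\|\Sigma-1\|\le\eps$. Rule (i) makes Lemma \ref{l:ui} available for $L$, with $(M'/N)^{1/4}\le C\varrho^{1/8}$.

\begin{lemma}\label{l:metric}
In every window, $\E\delta_M+\E\theta_m\le C\varrho^c$.
\end{lemma}

\begin{proof}
We show that a change of inner product reduces the error by a factor $\eps$, whereas passing through a window increases it by at most a constant factor.

Let $V$ be an old-orthonormal basis of $K_M$, let $H=V^*\bar SV$, and write $\delta=\delta_M$. Then $\|H-1\|\le\delta$, and by (\ref{e:basic})
\[\Tr H=M\,\E_M\Tr\bar q\bar\omega=dM\big(1+O(e^{-cM})\big).\]
Immediately after the change, $q-\bar q=xTx^\dagger/M$ with $T=V(H^{-1}-1)V^\dagger$. Here $\|T\|\le C\delta$ and $|\Tr T|\le M(\eps\delta+Ce^{-cM})$, since $\delta\le\eps$ and $\|V^\dagger V-1\|\le\eps$. Lemma \ref{l:row}(b) gives $\E_M\|q-\bar q\|\le\eps\delta+Ce^{-cM}$. Also $(1-2\delta)\bar q\le q\le(1+2\delta)\bar q$, so
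\begin{align*}
\|\omega-\bar\omega\|\le C\min(\delta,\|q-\bar q\|)\qquad\text{when }\bar q\ge2c_0 .
\end{align*}
If $\delta\ge1/M$, the right side divided by $\delta$ is bounded and has mean at most $\eps$, so Lemma \ref{l:row}(a) applies. If $\delta<1/M$, the right side is at most $C\varrho$. Using Lemma \ref{l:ui} on the event $\bar q\not\ge2c_0$, we obtain
\begin{align}\label{e:contract}
\theta_M\le\eps\delta_M+C\varrho^c .
\end{align}

Now let $\xi$ be an independent marked row, and write $q_m(\xi)=\xi\Pi_m\xi^*/m$, with subscripts for the level. Telescoping gives
\begin{align*}
q_M(\xi)-q_m(\xi)=\sum_{m<t\le M}\frac{\xi\Pi_t(S_t-1)\Pi_t\xi^*}{t(t-1)}+\sum_{m<t\le M}\frac{\xi(P_t-\E_tP_t)\xi^*}{t-1}.
\end{align*}
The first sum lies between $-\Theta q_M(\xi)$ and $\Theta q_M(\xi)$, where $\Theta=CM^{-1}\sum_{m<t\le M}\theta_t$.

The second sum, which we call $\mathcal M$, is a martingale for fixed $\xi$. Each $P_t$ is a contraction of rank at most $d$ with range in $L$. Lemma \ref{l:ui}, applied to $\xi$, shows that the part of $\|\xi P_t\xi^*\|$ on the event where it exceeds $M^{1/4}$ has mean at most $C\varrho^c$. After centring, the remaining parts contribute at most $CM^{-1/4}$ to $\mathcal M$ in $L^2$. Thus $\E\|\mathcal M\|\le C\varrho^c$.

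When $q_M(\xi)\ge2c_0$ we have $\|\omega_m(\xi)-\omega_M(\xi)\|\le C\Theta+C\min(1,\|\mathcal M\|)$. Lemma \ref{l:ui} and Jensen's inequality give
\begin{align*}
\E\theta_m\le\E\theta_M+\frac CM\sum_{m<t\le M}\E\theta_t+C\varrho^c .
\end{align*}
By Gronwall's inequality and (\ref{e:contract}), $\E\theta_m\le\eps\,\E\delta_M+C\varrho^c$. In particular $\E\delta_{M/2}\le\eps\,\E\delta_M+C\varrho_M^c$. The initial value $\delta_{M_*}$ is $o(1)$ by Lemma \ref{l:row}, because $M_*\ge N/2k$ and the old inner product there is Euclidean. Induction over the windows finishes the proof.
\end{proof}

Estimate (\ref{e:theta}) controls $S$ only on $L$, so we must show that the range of $F$ lies almost in $L$. In a given window let $\Lambda$ be the Euclidean projection with kernel $L$. Put $\tau_m=\tn{\Lambda F}$ at level $m$, using the Euclidean norm on the range of $\Lambda$.

\begin{lemma}\label{l:tail}
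In every window, $\E\tau_m^2\le C\varrho^{1/4}$.
\end{lemma}

\begin{proof}
Follow $G=\Lambda F$ from level $M'$ onwards, with $\Lambda$ fixed. Since $\Lambda u=0$, we have $\Lambda F'=G'$. Also $GF=0$. By Lemma \ref{l:row}(a) and (\ref{e:basic}), the conditional mean of (\ref{e:G}) is therefore
\begin{align*}
-\ip G{GS}-2\,\mathrm{Re}\ip G{G(S-1)F}+O(n^{-1/2}+\eps)\tn G^2\le-\tfrac12\tn G^2 .
\end{align*}
The term $n^{-1/2}$ comes from $f$, because $\|\E_mx^*\omega y\|\le C$. By (\ref{e:jump}), a change of inner product multiplies $\tn G$ by at most $1+C\delta$, and rule (ii) bounds the product of these factors. Hence $\E\tau_m^2\le C(m/M')^{1/2}\le C\varrho^{1/4}$.
\end{proof}

The coefficients of $F-\Lambda F$, and the adjoints $F_r^*$, have range in $L$. So within a window, for any $0\le h'\le1$,
\begin{gather}
|\ip F{(S-1)F}|+|\ip F{F(S-1)}|+\tn{\Pi(S-1)F}\le C(\theta_m+\tau_m),\label{e:iso}\\
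\E_mZ^2h'\le C\big((\E_mh')^{1/6}+\varrho^c+\tau_m^2\big).\label{e:Zh}
\end{gather}
The first bound also holds with $\zeta W$ in place of $F$.

\subsection{The loss term}

The term $-\|\omega^{1/2}p_1P\|_2^2$ in (\ref{e:W}) does no harm in an upper bound, but we also need a lower bound on $\|W\|_2$.

\begin{lemma}\label{l:loss}
We have $\sum_{k<m\le N}m^{-1}\E\|p_1P\|_2^2\le\eps$, the summand being evaluated at level $m$.
\end{lemma}

\begin{proof}
Since $p_1P=(p_1x^*)u^*$, we have $\|p_1P\|_2\le C\min(Z,\|p_1x^*\|/\sqrt m)$. For $m>M_*$, Lemma \ref{l:row}(b) gives $\E_m\|p_1x^*\|=o(\sqrt m)$, because $\Tr W=0$ and $\rho=0$. By uniform integrability these levels contribute $o(1)$.

In a window put
\begin{align*}
\phi=m^{-1/2}\|xWx^*\|,\qquad D_m=m^{-1/2}\|W\Sigma^{-1}\|_\Delta\le C .
\end{align*}
By Lemma \ref{l:row}(b) there is a scalar $\mu$ with $\E_m\|xWx^*-\mu\|\le\eps\sqrt mD_m+Cm^{1/4}$. On the other hand,
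\[\E_m\Tr(\omega xWx^*)=\Tr\Pi(S-1)W=O\big(\sqrt m(\theta_m+\tau_m)\big)\]
by (\ref{e:iso}). As $\E_m\Tr\omega\ge1/2$, this bounds $\mu$, and we get
\begin{align}\label{e:phi}
\E_m\phi\le\eps D_m+C(\varrho^{1/4}+\theta_m+\tau_m).
\end{align}

We next show that $D_m$ decays. With $\chi=WP+uxW$, a good row gives
\[W'=W-\chi+uxWP+uy\Pi'/\sqrt n.\]
Here $\|uxWP\|_1\le C\phi/\sqrt m$, and $\|\E_m\chi-W/m\|_1\le C(\theta_m+\tau_m)/\sqrt m$ by (\ref{e:iso}). Writing $W_t$ for $W$ at level $t$, we thus have on good steps
\begin{align}\label{e:Wt}
\frac{W_{t-1}}{t-1}=\frac{W_t}t-\frac{\chi_t-\E_t\chi_t}{t-1}+\frac{U_t}{t-1},\qquad \E\|U_t\|_1\le\frac{\eps\,\E D_t+C\varrho^c}{\sqrt M}.
\end{align}

To bound the martingale part, note that $\chi\Sigma^{-1}=(Wx^*)u^\dagger+u(xW\Sigma^{-1})$. Its $j$th diagonal block has norm at most $\|u_j\|z_j$, where $\sum_jz_j^2\le CZ^2$. The set $J=\{j:\|u_j\|^2>M^{-1/2}N^{-1}\}$ has at most $CNM^{-1/2}$ elements. By (\ref{e:deloc}), the blocks in $J$ contribute at most $C\varrho^cM^{-1/2}Z$ to $\|\chi\Sigma^{-1}\|_\Delta$. The squared norms of the other blocks sum to at most $CZ^2M^{-1/2}N^{-1}$. Centre the two parts separately. For the second, use orthogonality of martingale differences and then Cauchy--Schwarz in $j$. This gives
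\begin{align*}
\sqrt m\;\E\Big\|\sum_{m<t\le M}\frac{\chi_t-\E_t\chi_t}{t-1}\,\Sigma^{-1}\Big\|_\Delta\le C\varrho^c+CM^{-1/4}.
\end{align*}
Summing (\ref{e:Wt}) and using Gronwall's inequality,
\[\E D_m\le\big(\sqrt{m/M}+\eps\big)\E D_M+C\varrho^c .\]
A change of inner product alters $D$ by $O(\delta)$. So the values at the start of successive windows satisfy $\E D_{M/2}\le\frac34\E D_M+C\varrho_M^c$. With a smaller $c$, it follows that $\E D_m\le C(M/M_*)^c+C\varrho^c$, and then $\E\phi\le\eps(M/M_*)^c+C\varrho^c$ by (\ref{e:phi}).

Finally, $\|p_1P\|_2^2\le C(1+Z^2)\min(1,\phi)+C\tn f^2$. By (\ref{e:Zh}) its mean is at most $\eps(M/M_*)^c+C\varrho^c$. The sum of these bounds over the windows is at most $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{p:graph}}

Write $\eta_m$ for a deterministic bound which is uniformly $o(1)$ for $m>M_*$, and is $C\varrho^c$ in the windows. Then $\sum_m\eta_m/m\le\eps$. Uniform integrability and (\ref{e:Zh}) give $\E Z^2h\le\eta_m$.

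We claim that the first three terms on the right of (\ref{e:F}) have total conditional mean $R^2m/N$, up to an error of $L^1$ norm at most $\eta_m$. The part which does not involve $f$ has mean
\begin{align*}
\ip F{(S-1)F}-\ip F{F(S-1)}-2\,\mathrm{Re}\ip F{F\Pi(S-1)F}.
\end{align*}
In a window this is bounded by (\ref{e:iso}) and Lemmata \ref{l:metric} and \ref{l:tail}. The terms involving $f$, and $R^2m/N$ itself, are $O(\varrho^{1/2})$ there. For $m>M_*$, (\ref{e:cov}) and Lemma \ref{l:row} show that
\[S-1,\qquad\E_my^*\omega y-1,\qquad\E_mx^*\omega y\]
all have norm $o(1)$. The only surviving term is then $\tn{\zeta\Pi}^2/n=R^2m/N$. This proves the claim. In the same way, the first two terms on the right of (\ref{e:W}) have mean $m/N$, up to the same error.

The increments of $\tn F^2$ and $\|W\|_2^2$ are $O(Z^2/m)$ for good rows, and zero otherwise. Their second moments are thus at most $C\E Z^2h/m$. By Doob's inequality, the martingale parts stay below $\eps$ with probability $1-\eps$. The changes of inner product contribute $O(\sum\delta_M)$, which has mean at most $Ck^{-c}$.

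Hence, with probability $1-\eps$, we have $\tn F^2\le R^2+\eps$ throughout, and rule (iv) is not invoked. Rule (i) is invoked with probability $o(1)$ by Lemma \ref{l:deloc}, and rule (ii) with probability at most $Ck^{-c}\log k$. Rule (iii) is invoked with probability at most $C\sum_m(e^{-cm}+\E Z^2h/m)\le\eps$. So with probability $1-\eps$ we reach level $k$, and by Lemma \ref{l:loss}
\[\tn F^2\le R^2+\eps,\qquad\|W\|_2^2\ge1-\eps .\]
Returning to the Euclidean inner product, as in (\ref{e:jump}), preserves these bounds. They imply the first two inequalities of (\ref{e:three}).

For the third, we use what has been proved at a second point. For a holomorphic basis $V(\zeta)$ of $K_k(\zeta)$, with projection $\Pi(\zeta)$, the quantity
\begin{align*}
\nu(\zeta)=\big\|(1-\Pi(\zeta))\,\partial_\zeta V\,(V^\dagger V)^{-1/2}\big\|_2^2
\end{align*}
does not depend on the basis, and $\nu(0)=\|W\|_2^2$. With $t=n^{-1/2}$, replace $(\bX,\bY)$ by $(\bX-t\bY,\bY+t\bX)/\sqrt{1+t^2}$. This reparametrizes the same kernels by $\zeta\mapsto(1+\zeta)/(1-\zeta/n)$. Hence $|\nu(1)-1|\le\eps$ with probability $1-\eps$.

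But $F(1)$ and $\partial_\zeta F(1)$ are both within $\eps$ of $W$ in Hilbert--Schmidt norm. With $H=W^\dagger W$, this gives $\nu(1)=\Tr H(1+H)^{-2}+O(\eps)$. Therefore $\Tr H\big(1-(1+H)^{-2}\big)\le\eps$, which forces $\|W\|\le\eps$. \qed

\section{Gaussian determinants}\label{s:gauss}

Fix a continuous $\varphi\ge0$ with compact support in $|\zeta|<R$. For $\Phi$ holomorphic on this disk, let $\mathcal L(\Phi)=\exp(-\sum\varphi(\zeta))$, the sum being over the zeros of $\Phi$. By Hurwitz's theorem, $\mathcal L$ is continuous at every $\Phi\not\equiv0$. Let $\mathcal L_{k,\beta}$ be the corresponding Laplace functional of $\Xi_k^0$ for Gaussian entries in $\F$.

\begin{lemma}\label{l:gauss}
For each $k$, let $F$ be a deterministic series whose coefficients are $N_k\times k$ matrices over $\F$, where $N_k\ge k$. Suppose that (\ref{e:three}) holds with $\eps\to0$ as $k\to\infty$. Let $\Gamma_0,\Gamma_1$ be independent standard Gaussian matrices over $\F$, of sizes $k\times k$ and $k\times N_k$. Then the functions
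\[\Phi_F(\zeta)=\frac{\det(\Gamma_0+\Gamma_1F(\zeta))}{\det\Gamma_0}\]
are tight in the space of holomorphic functions on $|\zeta|<R$, and $\E\mathcal L(\Phi_F)-\mathcal L_{k,\beta}\to0$.
\end{lemma}

\begin{proof}
For tightness, run the recursion (\ref{e:rec}) from the graph of $F$ at level $k$. Use the rows of $(\Gamma_0,\Gamma_1)$, with $y=0$, the Euclidean inner product, and stopping rules (iii) and (iv). For Gaussian rows, $\|S-1\|$ and $\E_mZ^2h$ are $O(m^{-1/2})$. By (\ref{e:F}), the drift and the conditional variance of $\tn F^2$ are at most $Cm^{-3/2}$. So a fixed level $l$ is reached with a probability that tends to $1$ as $l\to\infty$, uniformly for large $k$.

On this event, column operations give
\begin{align*}
\Phi_F(\zeta)=\frac{\det\Gamma V(\zeta)}{\det\Gamma V(0)}\prod_{l<m\le k}\det\big(1+xF(\zeta)u\big)\Big|_{\text{level }m}.
\end{align*}
Here $\Gamma$ consists of the last $l$ rows, and $V=(\Pi+F)V(0)$ at level $l$, with $V(0)$ orthonormal. The first factor is tight for fixed $l$. In the product, $xF$ is centred and independent of $u$, which is a function of $x\Pi$. Thus the series $xFu$ are martingale differences, with $\E\tn{xFu}^2\le Cm^{-2}$. Since $\log\det(1+xFu)=\Tr xFu+O(\tn{xFu}^2)$, the product is bounded in probability on the disk. Montel's theorem gives tightness.

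Let $F^0=\zeta F_1^0$, where $\sqrt{dk}\,F_1^0$ is an $N_k\times k$ isometry over $\F$. Then $\E\mathcal L(\Phi_{F^0})=\mathcal L_{k,\beta}$. All our functions equal $1$ at the origin. So it remains to show that the Taylor coefficients of $\Phi_F$ and $\Phi_{F^0}$ have the same joint limits in distribution along any subsequence.

Each Taylor coefficient of $\Phi_F=\det(1+\Gamma_1F\Gamma_0^{-1})$ is a fixed polynomial in traces $\Tr(\Gamma_1T_1\cdots\Gamma_1T_s)$, where each $T_i$ is one of the matrices $F_r\Gamma_0^{-1}$. For deterministic $T_i$, Wick's formula gives
\begin{align}\label{e:wick}
\E|\Tr(\Gamma_1T_1\cdots\Gamma_1T_s)|^2\le C_s\prod_i\|T_i\|_2^2 .
\end{align}
Indeed, a pairing joins row indices of the $T_i,\bar T_i$ to row indices, and column indices to column indices. It thus yields a product of traces, each containing at least two of these matrices or their transposes, and otherwise only unitary factors. By (\ref{e:wick}) and multilinearity, it suffices to compare the matrices $F_r\Gamma_0^{-1}$ in Hilbert--Schmidt norm. We do so by truncating a singular value decomposition, as is also done in \cite{Via}.

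Write $\Gamma_0^{-1}=ODO'$, where $D$ is diagonal and decreasing, and $O,O'$ are Haar unitary over $\F$, all three being independent. The norm of the first column of $\Gamma_0^{-1}$ is the reciprocal of the distance from one row to the span of the others, so its law does not depend on $k$. It is at least $\|D\|\,|O'_{11}|$, and hence $\|D\|/\sqrt k$ is tight. Let $D_{>l}$ be $D$ with its first $l$ entries replaced by zero. Delete $l\ge2$ rows of $\Gamma_0$; interlacing and the mean of an inverse Wishart matrix give $\E\|D_{>l}\|_2^2\le Ck/l$. Also,
\begin{align}\label{e:haar}
\E_O\|F_rOD\|_2^2=\frac{\|F_r\|_2^2\,\|D\|_2^2}{dk},
\end{align}
and the same holds for $D_{>l}$. So $\|F_1\Gamma_0^{-1}\|_2$ is tight, and $\|F_r\Gamma_0^{-1}\|_2\to0$ in probability for $r\ge2$.

Let $O_l$ consist of the first $l$ columns of $O$, realized as an orthonormalized Gaussian matrix. We have $\Tr F_1^\dagger F_1\to1$ and $\Tr(F_1^\dagger F_1)^2\to0$. So, for fixed $l$, the Gram matrix of $\sqrt{dk}\,F_1O_l$ tends to the identity in probability. There is therefore a unitary $U$ over $\F$, depending on $O$, with $\sqrt k\,\|(F_1-UF_1^0)O_l\|_2\to0$ in probability. Let $l\to\infty$ slowly, and use (\ref{e:haar}) for $D_{>l}$. We obtain
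\[\|(F_1-UF_1^0)\Gamma_0^{-1}\|_2\to0\]
in probability. Given $\Gamma_0$ and $U$, the matrix $\Gamma_1U$ has the law of $\Gamma_1$, and the lemma follows.
\end{proof}

\section{Scaled limit}\label{s:limit}

We now prove Theorem \ref{t:main}. Fix $z$ and $k$, and take $\bX,\bY$ from (\ref{e:XY}). Condition on the first $N-k$ rows, in the event of Proposition \ref{p:graph}. Let $V_0,V_\perp$ be orthonormal bases of $K_k,K_k^\perp$, and let $V(\zeta)=V_0+F(\zeta)V_0$.

Multiply the pencil on the right by $(V_\perp,V(\zeta))$, which has constant nonzero determinant. The product is block triangular. Its first diagonal block is invertible, since $K_k(\zeta)\cap K_k^\perp=\{0\}$. So in the disk $|\zeta|<R$, the process $\Xi_N^z$ is the zero set, with multiplicities, of
\begin{align}\label{e:small}
\det\big((\bX_{[k]}-\zeta\bY_{[k]}/\sqrt n)V(\zeta)\big),
\end{align}
where $[k]$ selects the last $k$ rows. At a cost of $o(1)$ in total variation, we may give these rows their original law.

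The holomorphic functions $\bX_{[k]}V(\zeta)$ and $\bY_{[k]}V(\zeta)$ have second moments bounded uniformly in $N$ and $\zeta$. Hence they are tight, and the term containing $\bY_{[k]}$ is negligible. For each fixed $\zeta$, Lemma \ref{l:deloc} applied to the normalization of $\bX-\zeta\bY/\sqrt n$ shows that the largest entry of $V(\zeta)$ tends to zero in probability. By Lindeberg's theorem, $\bX_{[k]}V$ has the same subsequential limits in distribution as when the last $k$ rows of $\bA$ and $\bB$ are Gaussian. There are three cases.

\textit{Case 1: $\beta=2$.} With Gaussian rows, $\bX_{[k]}$ is a standard complex Gaussian matrix. As $\Pi F=0$, the function $\bX_{[k]}V$ has the law of $\Gamma_0+\Gamma_1FV_0$, to which Lemma \ref{l:gauss} applies.

For $\beta=1,4$, there is an antilinear isometry $\mathcal J$ of $\C^n$ which commutes with exactly the matrices over $\F$. It is complex conjugation, followed for $\beta=4$ by $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ in each block. It maps the kernel of any set of rows of $\bB-\lambda\bA$ to the corresponding kernel for $\bar\lambda$.

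\textit{Case 2: $\beta=1,4$ and $z\in\R\cup\{\infty\}$.} Here $\mathcal JK_k(\zeta)=K_k(\bar\zeta)$. The series $F$ is determined by these kernels, so its coefficients are matrices over $\F$, and we may choose $V_0$ over $\F$. With Gaussian rows, $\bX_{[k]}$ is standard Gaussian over $\F$. We again obtain $\Gamma_0+\Gamma_1FV_0$, now over $\F$.

\textit{Case 3: $\beta=1,4$ and $z\in\C\setminus\R$.} For a row $x$, the covariance $\E(xv)(xw)^\dagger$ equals $d^{-1}(w^\dagger v)1_d$. The entries of $\E(xv)(xw)^T$ are bounded multiples of $(\mathcal Jw)^\dagger v$. If $v$ and $w$ are columns of $V(\zeta)$ and $V(\zeta')$, then $v$ and $\mathcal Jw$ lie in kernels at points tending to $z$ and $\bar z$. By Lemma \ref{l:orth}, $(\mathcal Jw)^\dagger v\to0$ in probability. So $\sqrt d\,\bX_{[k]}V$ has the same limits as $\Gamma_0+\Gamma_1FV_0$ with \textit{complex} Gaussian matrices having $dk$ rows.

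In each case, every limit of (\ref{e:small}) is almost surely nonzero at the origin, so $\mathcal L$ is continuous there. This also shows that $\bX$ is invertible with probability tending to $1$. Lemma \ref{l:gauss} holds for arbitrary sequences, and is therefore uniform over the series satisfying (\ref{e:three}). We conclude that
\begin{align}\label{e:final}
\lim_{k\to\infty}\limsup_{N\to\infty}\Big|\E\exp\Big(-\sum_{\zeta\in\Xi_N^z}\varphi(\zeta)\Big)-\mathcal L_{k,\beta}\Big|=0
\end{align}
in Cases 1 and 2. In Case 3 the same holds with $\mathcal L_{dk,2}$ in place of $\mathcal L_{k,\beta}$.

Apply (\ref{e:final}) first to Gaussian entries at $z=0$. It shows that $\mathcal L_{k,\beta}$ converges as $k\to\infty$. The Gaussian processes are tight by Lemma \ref{l:gauss}, so $\Gin_\beta$ exists. For general entries, (\ref{e:final}) now gives convergence of the Laplace functionals to those of the stated limits. Since $R$ and $\varphi$ are arbitrary, this is the required convergence in distribution.

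For several points we use the same last $k$ rows at all of them; the ordering of the rows does not depend on $z$. The covariances between the matrix functions at two different points are bounded multiples of $w^\dagger v$ or, for $\beta=1,4$, of $(\mathcal Jw)^\dagger v$. Here $v,w$ are columns of the two bases. The points are distinct, and are not conjugate if $\beta=1,4$, so these quantities tend to zero by Lemma \ref{l:orth}. The Gaussian limits are therefore conditionally independent. Thus (\ref{e:final}) holds for the joint Laplace functional, with a product of Gaussian functionals, and the theorem is proved. \qed

\section{Discussion}

Theorem \ref{t:main} shows that the local statistics of the spherical ensembles are universal under the same moment assumption as the spherical law. The symmetry class is visible only on the real great circle. In the proof it enters through one question, namely whether the kernel is preserved by $\mathcal J$ or is nearly orthogonal to its image.

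The convergence we prove is that of point processes in distribution, as in \cite{CGX,Via}. Pointwise convergence of correlation functions, which holds for Gaussian entries, has no meaning for discrete ones. Convergence of the correlation measures would follow from uniform bounds on the moments of the number of points in a disk, and we have not proved such bounds. We have also kept $z$ fixed. For $\beta=1,4$ we expect the limit $\Gin_2$ whenever the spherical distance from $z$ to the real circle is much larger than $N^{-1/2}$; this would need a version of Lemma \ref{l:orth} in which $|\rho|\to1$.

It is natural to ask whether the method gives bulk universality with two moments for a single iid matrix. In that problem the spectral parameter gives each row a different mean, so the rows are no longer identically distributed, and the choice of inner products in Section \ref{s:graph} would have to take this into account.

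\end{document}
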